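\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar{\partial}}

\begin{document}

\title[Small eigenvalues and intersection numbers]
{Small eigenvalues of degenerating Riemann surfaces and intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai and Yoshikawa proved that, when compact Riemann surfaces degenerate to a
reduced curve, the small eigenvalues of the Laplacian for the metric induced
from the total space have order $1/\log(|s|^{-1})$, where $s$ is the parameter
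of the family. We give a short and elementary proof. It consists in pairing an
eigenfunction with the logarithm of a defining section of a component of the
singular fiber, and applying Green's formula and the maximum principle.
The same argument gives the leading coefficient of every small eigenvalue in
terms of the areas and the intersection numbers of the components.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

If a compact hyperbolic surface is pinched along closed geodesics that
disconnect it, some eigenvalues of its Laplacian tend to zero.
Schoen-Wolpert-Yau \cite{SWY} bounded these eigenvalues on both sides by the
lengths of the geodesics, and Burger \cite{Burger} showed that they are
asymptotic to the eigenvalues of a weighted graph. In a holomorphic
one-parameter degeneration to a stable curve, Masur's estimates \cite{Masur}
then give the rate $1/\log(|s|^{-1})$.

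Dai-Yoshikawa \cite{DY} discovered that the rate is the same for metrics induced
from the total space, although the curvature is then unbounded and the limit
curve may have arbitrary plane curve singularities. The purpose of this article
is to prove their theorem by elementary means. The following notation is in force
throughout.

\medskip
\noindent{\bf Set up.}
Let $S$ be the unit disc, $X$ a smooth complex surface, and $f\colon X\to S$ a
proper surjective holomorphic map whose fibers $X_s=f^{-1}(s)$ are connected.
We suppose that $f$ has no critical point outside $X_0$. Fix a K\"ahler metric on
$X$, with K\"ahler form $\omega$ normalized so that it restricts to the area form
on each fiber. For $s\neq0$, write
\[
0=\lambda_0(s)<\lambda_1(s)\leq\lambda_2(s)\leq\cdots
\]
for the eigenvalues, with multiplicity, of
$\square_s=\bar\partial^*\bar\partial$ on the functions on $X_s$. This operator
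is half of the Laplace-Beltrami operator of the induced metric.

\medskip
\noindent{\bf Assumption.}
The divisor $X_0=C_1+\cdots+C_N$ is reduced, and the number $N$ of its
irreducible components is at least $2$.

\medskip
The theorem in question is \cite[Th.\,0.2]{DY}.

\begin{theorem}[Dai-Yoshikawa]\label{thm:main}
For every $r\in(0,1)$, there are constants $K_0,K_1>0$ such that
\[
\frac{K_0}{\log(|s|^{-1})}\leq\lambda_1(s)\leq\cdots\leq\lambda_{N-1}(s)
\leq\frac{K_1}{\log(|s|^{-1})}\qquad(0<|s|\leq r).
\]
\end{theorem}

The radius $r$ makes explicit the shrinking of $S$ that is allowed in \cite{DY}.
It cannot be omitted: the left hand side diverges as $|s|\to1$, whereas
$\lambda_1(s)$ is bounded in terms of the genus and the area \cite{YY}, which are
constant. The positive line bundle on $X$ assumed in \cite{DY} will not be needed.

We obtain Theorem~\ref{thm:main} from a more precise statement. Set
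$A_i=\int_{C_i}\omega$, and give $\R^N$ the inner product
$\langle a,b\rangle=\sum_iA_ia_ib_i$. Let $\Gamma$ be the graph with vertices
$1,\ldots,N$ in which distinct vertices $i,j$ are joined by $C_i\cdot C_j$ edges.
Its weighted Laplacian is the operator $\LL$ on $\R^N$ given by
\begin{equation}\label{eq:L}
(\LL a)_i=\frac1{A_i}\sum_{j\neq i}(C_i\cdot C_j)(a_i-a_j)
=-\frac1{A_i}\sum_{j=1}^N(C_i\cdot C_j)\,a_j .
\end{equation}
The two expressions agree because $X_0=\operatorname{div}(f)$, so that
$C_i\cdot X_0=0$. The operator $\LL$ is self-adjoint, and
$\langle\LL a,a\rangle=\sum_{i<j}(C_i\cdot C_j)(a_i-a_j)^2$. Since $X_0$ is
connected, so is $\Gamma$. Hence the eigenvalues of $\LL$ satisfy
\[
0=\mu_0<\mu_1\leq\cdots\leq\mu_{N-1}.
\]

\begin{theorem}\label{thm:limit}
One has
\[
\lim_{s\to0}\lambda_k(s)\log(|s|^{-1})=\pi\mu_k\qquad(1\leq k\leq N-1),
\]
and $\liminf_{s\to0}\lambda_N(s)>0$.
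\end{theorem}

This answers \cite[Problem 9.2]{DY}, which asks whether these limits exist and
what they are. It also provides a graph of the kind asked for in
\cite[Problem 9.4]{DY}. Multiplying the limits, we recover the second main result
of Dai-Yoshikawa \cite[Th.\,0.3]{DY}, now with the value of the constant.

\begin{corollary}\label{cor:product}
Let $\tau(\Gamma)$ be the number of spanning trees of $\Gamma$. As $s\to0$,
\[
\prod_{k=1}^{N-1}\lambda_k(s)=\frac{c+o(1)}{(\log(|s|^{-1}))^{N-1}},
\qquad
c=\pi^{N-1}\,\tau(\Gamma)\,\frac{A_1+\cdots+A_N}{A_1\cdots A_N}.
\]
\end{corollary}

Let us recall the earlier work. The continuity of the spectrum at $s=0$, which
contains the last assertion of Theorem~\ref{thm:limit}, is due to Ji-Wentworth
\cite{JW} for stable curves and to Yoshikawa \cite{Yoshikawa} in general. Gromov
\cite{Gromov} bounded $\lambda_1(s)$ from below by a power of $|s|$. Two proofs of
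Theorem~\ref{thm:main} are known to us. The original one \cite{DY} finds the
product of the small eigenvalues by computing a ratio of analytic torsions twice,
through heat kernels and through Quillen metrics and period integrals. The second,
by Cao \cite{Cao2}, uses semistable reduction, Li's uniform Skoda inequality
\cite{Li}, auxiliary Monge-Amp\`ere equations and a uniform Sobolev inequality.
Cao's theorem also covers non-reduced fibers and higher dimensions, which we do
not treat, and he proposes a conjectural non-Archimedean interpretation of the
rate. In both proofs the upper bound needs a separate construction of cut-off
functions.

Our strategy is as follows. Let $\sigma_i$ be the canonical section of
$\mathcal O_X(C_i)$, and consider on $X_s$ the function
\[
\psi_i=\frac{\log|\sigma_i|}{\log|s|}.
\]
It is bounded, and tends to $1$ along $C_i$ and to $0$ along the other components.
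Its Laplacian is known exactly: it is a fixed Chern form of $\mathcal O_X(C_i)$
multiplied by $\pi/\log|s|$. The mini-max principle applied to
$\psi_1,\ldots,\psi_N$ gives the upper bound. Next, an eigenfunction $u$ with
$\max|u|=1$ and small eigenvalue $\lambda$ converges, along a subsequence, to a
constant $a_i$ on each $C_i$. The maximum principle shows that $a\neq0$. In the
limit, Green's formula $\lambda(u,\psi_i)=(u,\square_s\psi_i)$ says that $a$ is an
eigenvector of $\pi\LL$ with eigenvalue $\lim\lambda\log(|s|^{-1})$. The
singularities of $X_0$ are never resolved, and the only elliptic estimate needed
is the gradient estimate for the Poisson equation on a plane disc. None of the
results recalled above is used.

Several ingredients have appeared before. Limits of eigenfunctions on the regular
part of $X_0$ are taken in \cite{JW,Yoshikawa}, and the use of $N$ test functions
for the upper bound follows \cite[\S6]{DY}. Lemma~\ref{lem:integral} and the
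compactness step of Lemma~\ref{lem:eigen} are simple cases of statements in
\cite[\S1]{Cao1}. In that paper, which relies on \cite{DY}, the intersection
matrix governs the asymptotics of a height pairing of forms; for divisors, see
\cite{HdJ}. Functions such as $\psi_i$ are familiar from the theory of hybrid
spaces \cite{BJ,Favre}. What we add is the observation that testing the
eigenvalue equation against them determines the small eigenvalues.

The article is arranged as follows. Sections~\ref{sec:integral} and
\ref{sec:eigen} treat limits of fiber integrals and of eigenfunctions. In
Section~\ref{sec:upper}, we study the $\psi_i$ and prove the upper bound.
Section~\ref{sec:proof} completes the proofs. Section~\ref{sec:examples} gives
examples, and Section~\ref{sec:problems} states two problems.

\section{Convergence of fiber integrals}\label{sec:integral}

All functions are real valued. On $X_s$ with $s\neq0$, we write
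$(u,v)=\int_{X_s}uv\,\omega$, and we have
\begin{equation}\label{eq:box}
(\square_su)\,\omega=-\ddb u .
\end{equation}
The fibers of $f$ are homologous cycles, $X_0$ is reduced, and $d\omega=0$. Hence
\begin{equation}\label{eq:area}
\int_{X_s}\omega=\int_{X_0}\omega=A_1+\cdots+A_N .
\end{equation}

Set $X'=f^{-1}(\{|s|\leq1/2\})$, $\Sigma=\operatorname{Sing}X_0$ and
$C_i^o=C_i\setminus\Sigma$. The set $X'$ is compact. Since $X_0$ is reduced,
$\Sigma$ is finite and $df\neq0$ on $X_0\setminus\Sigma$. So each point of $C_i^o$
has a neighborhood in $X\setminus\Sigma$ that is a bidisc in holomorphic
coordinates of the form $(z,f)$. We call it an \emph{adapted chart} along $C_i^o$.

From now on, $\{s_n\}$ is a sequence with $0<|s_n|\leq1/2$ and $s_n\to0$. For
$u_n\in C^\infty(X_{s_n})$ and $a\in\R^N$, we write $u_n\to a$ if the following
two conditions hold:
\begin{itemize}
\item[(i)] $\sup_n\max|u_n|<\infty$.
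\item[(ii)] For every $i$, one has $u_n(x_n)\to a_i$ whenever the points
$x_n\in X_{s_n}$ converge to a point of $C_i^o$.
\end{itemize}
Condition (ii) means that $u_n(z,s_n)\to a_i$ locally uniformly in $z$, in every
adapted chart along $C_i^o$.

\begin{lemma}\label{lem:integral}
If $u_n\to a$, then for every smooth $2$-form $\alpha$ on $X$,
\[
\lim_{n\to\infty}\int_{X_{s_n}}u_n\,\alpha=\sum_{i=1}^Na_i\int_{C_i}\alpha .
\]
In particular, if also $v_n\to b$, then $(u_n,v_n)\to\langle a,b\rangle$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, choose $\chi\in C_0^\infty(X\setminus\Sigma)$ with
$0\leq\chi\leq1$ and $\int_{X_0}(1-\chi)\omega<\epsilon$. Finitely many adapted
charts cover $X_0\cap\operatorname{supp}\chi$, and they also cover
$X_{s_n}\cap\operatorname{supp}\chi$ for large $n$. By (ii) and a partition of unity,
\begin{equation}\label{eq:cut}
\lim_{n\to\infty}\int_{X_{s_n}}\chi u_n\,\alpha=\sum_ia_i\int_{C_i}\chi\,\alpha .
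\end{equation}
The case $u_n=1$, $\alpha=\omega$ of \eqref{eq:cut}, together with
\eqref{eq:area}, gives $\int_{X_{s_n}}(1-\chi)\omega<\epsilon$ for large $n$.
Since $X'$ is compact, the restriction of $\alpha$ to any complex curve in $X'$ is
bounded by a fixed multiple of the area form. By (i), removing $\chi$ therefore
changes each side of \eqref{eq:cut} by $O(\epsilon)$. Letting $\epsilon\to0$, we
get the first assertion. The second follows because $u_nv_n\to(a_ib_i)_i$.
\end{proof}

\section{Limits of eigenfunctions}\label{sec:eigen}

\begin{lemma}\label{lem:eigen}
Let $u_n\in C^\infty(X_{s_n})$ satisfy $\square_{s_n}u_n=\nu_nu_n$ and
$\max|u_n|=1$, where $\nu_n\geq0$ and $\nu_n\to0$. Then, along a subsequence,
$u_n\to a$ for some \emph{nonzero} $a\in\R^N$.
\end{lemma}

\begin{proof}
{\em (Step 1) Convergence.}
In an adapted chart, write $\omega|_{X_s}=h(z,s)\sqrt{-1}\,dz\wedge d\bar z$ with
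$h$ smooth. By \eqref{eq:box}, the functions $v_n(z)=u_n(z,s_n)$ satisfy
\[
|v_n|\leq1,\qquad
\frac{\partial^2v_n}{\partial z\,\partial\bar z}=-\nu_n\,h(z,s_n)\,v_n .
\]
The right hand side of the equation tends to $0$ locally uniformly. On a smaller
disc, the gradient of a function is bounded by a constant times the sum of the
suprema of the function and of its Laplacian \cite[Th.\,3.9]{GT}. By the
Arzel\`a-Ascoli theorem, a subsequence of $\{v_n\}$ converges locally uniformly.
The limit is weakly harmonic, hence harmonic.

Cover $X_0\setminus\Sigma$ by countably many adapted charts and take a diagonal
subsequence. We obtain a harmonic function $u$ on $X_0\setminus\Sigma$ with
$|u|\leq1$, such that $u_n(x_n)\to u(x)$ whenever $x_n\in X_{s_n}$ tends to
$x\in X_0\setminus\Sigma$. Now $C_i^o$ is the complement of a finite set in the
normalization of $C_i$, which is a compact connected Riemann surface. A bounded
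harmonic function extends across the punctures, so $u$ is a constant $a_i$ on
$C_i^o$. Thus $u_n\to a$.

{\em (Step 2) The limit is nonzero.}
Choose coordinate balls $B_p=\{\|\zeta\|<1\}\subset X$ centered at the points
$p\in\Sigma$, relatively compact in their charts and with disjoint closures. Set
$B=\bigcup_pB_p$, and take $K>0$ with $\omega\leq K\ddb\|\zeta\|^2$ on each $B_p$.
On $X_{s_n}\cap B_p$, we get from \eqref{eq:box}
\[
\ddb\left(\pm u_n+K\nu_n\|\zeta\|^2\right)\geq\nu_n(1\mp u_n)\,\omega\geq0 .
\]
A ball contains no compact curve, so the maximum principle applies to these two
subharmonic functions. It gives
\[
1=\max_{X_{s_n}}|u_n|\leq\max_{X_{s_n}\setminus B}|u_n|+K\nu_n .
\]
Hence there are points $x_n\in X_{s_n}\setminus B$ with $|u_n(x_n)|\to1$. Since
$X'\setminus B$ is compact, a subsequence of $\{x_n\}$ converges to a point of
$X_0\setminus B$. This point lies in some $C_i^o$, and then $|a_i|=1$.
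\end{proof}

\section{Logarithmic test functions and the upper bound}\label{sec:upper}

Let $\sigma_i$ be the section of $\mathcal O_X(C_i)$ with divisor $C_i$. Choose a
smooth Hermitian metric on $\mathcal O_X(C_i)$, scaled so that $|\sigma_i|\leq1$ on
$X'$. Its Chern form $\theta_i$ is a smooth form on $X$, and
\begin{equation}\label{eq:chern}
\ddb\log|\sigma_i|=-\pi\theta_i\quad\text{on }X\setminus C_i,
\qquad
\int_{C_j}\theta_i=C_i\cdot C_j .
\end{equation}
We set
\[
L_n=\log(|s_n|^{-1}),\qquad
\psi_{i,n}=-\frac{\log|\sigma_i|}{L_n}\bigg|_{X_{s_n}}\in C^\infty(X_{s_n}).
\]
Let $e_1,\ldots,e_N$ be the standard basis of $\R^N$.

\begin{lemma}\label{lem:test}
For every $i$, the following hold.
\begin{itemize}
\item[(1)] $\psi_{i,n}\to e_i$.
\item[(2)] If $u_n\to a$, then
$L_n\,(\square_{s_n}u_n,\psi_{i,n})\to\pi\langle\LL a,e_i\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $f$ and $\sigma_1\otimes\cdots\otimes\sigma_N$ have the same divisor,
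$\sum_i\log|\sigma_i|-\log|f|$ extends to a smooth function on $X$, which is
bounded on $X'$. Therefore, uniformly on $X_{s_n}$,
\begin{equation}\label{eq:sum}
\psi_{i,n}\geq0,\qquad\sum_{i=1}^N\psi_{i,n}=1+O(L_n^{-1}).
\end{equation}
So the $\psi_{i,n}$ are uniformly bounded. Near a point of $C_j^o$, the function
$\log|\sigma_i|$ is bounded for $i\neq j$. Hence $\psi_{i,n}$ tends to $0$ there
for $i\neq j$, and $\psi_{j,n}$ tends to $1$ by \eqref{eq:sum}.

(2) By \eqref{eq:box} and \eqref{eq:chern}, we have
$L_n(\square_{s_n}\psi_{i,n})\,\omega=-\pi\theta_i$ on $X_{s_n}$. Green's formula
and Lemma~\ref{lem:integral} give
\[
L_n(\square_{s_n}u_n,\psi_{i,n})=L_n(u_n,\square_{s_n}\psi_{i,n})
=-\pi\int_{X_{s_n}}u_n\,\theta_i\longrightarrow-\pi\sum_j(C_i\cdot C_j)\,a_j .
\]
By \eqref{eq:L}, the limit equals $\pi\langle\LL a,e_i\rangle$.
\end{proof}

\begin{proposition}\label{prop:upper}
The sequence $\{L_n\lambda_{N-1}(s_n)\}$ is bounded.
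\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:integral} and \ref{lem:test},
\[
(\psi_{i,n},\psi_{j,n})\to\langle e_i,e_j\rangle,\qquad
L_n(\square_{s_n}\psi_{i,n},\psi_{j,n})\to\pi\langle\LL e_i,e_j\rangle .
\]
The first limit matrix is positive definite. So, for large $n$, the $\psi_{i,n}$
span an $N$-dimensional space on which the Rayleigh quotient of $\square_{s_n}$ is
$O(L_n^{-1})$. Since $\lambda_{N-1}$ is the $N$-th eigenvalue when $\lambda_0$ is
counted, the mini-max principle gives the result.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:limit}}
For the first assertion, it suffices to show that every sequence $s_n\to0$ has a
subsequence along which $L_n\lambda_k(s_n)\to\pi\mu_k$ for $0\leq k\leq N-1$.

Choose mutually orthogonal eigenfunctions $u_{0,n},\ldots,u_{N-1,n}$ on $X_{s_n}$
for the eigenvalues $\lambda_0(s_n),\ldots,\lambda_{N-1}(s_n)$, with
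$\max|u_{k,n}|=1$. By Proposition~\ref{prop:upper}, we may pass to a subsequence
so that the finite limits
\[
\ell_k=\lim_{n\to\infty}L_n\lambda_k(s_n)\qquad(0\leq k\leq N-1)
\]
exist. In particular, $\lambda_k(s_n)\to0$. By Lemma~\ref{lem:eigen}, we may also
assume that $u_{k,n}\to a^{(k)}\neq0$. By Lemma~\ref{lem:integral}, the vectors
$a^{(0)},\ldots,a^{(N-1)}$ are mutually orthogonal, so they form a basis of $\R^N$.

Now let $n\to\infty$ in the identity
\[
L_n\,(\square_{s_n}u_{k,n},\psi_{i,n})=L_n\lambda_k(s_n)\,(u_{k,n},\psi_{i,n}).
\]
By Lemmas~\ref{lem:integral} and \ref{lem:test}, we get
$\pi\langle\LL a^{(k)},e_i\rangle=\ell_k\langle a^{(k)},e_i\rangle$ for all $i$.
That is,
\[
\pi\LL a^{(k)}=\ell_k\,a^{(k)} .
\]
As the $a^{(k)}$ form a basis, $\ell_0\leq\cdots\leq\ell_{N-1}$ are all the
eigenvalues of $\pi\LL$, with multiplicity. Hence $\ell_k=\pi\mu_k$.

Finally, suppose that $\lambda_N(s_n)\to0$ for some sequence $s_n\to0$. Applying
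Lemmas~\ref{lem:eigen} and \ref{lem:integral} to $N+1$ mutually orthogonal
eigenfunctions, we would get $N+1$ mutually orthogonal nonzero vectors in $\R^N$.
This is impossible. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let $1\leq k\leq N-1$. Over $S\setminus\{0\}$, the map $f$ is a proper submersion.
Locally in $s$, the fibers therefore form a smooth family of metrics on one
compact connected surface. By the mini-max principle,
$\lambda_k(s)\log(|s|^{-1})$ is a positive continuous function on
$S\setminus\{0\}$. By Theorem~\ref{thm:limit}, it extends continuously to $s=0$
with the value $\pi\mu_k>0$. Hence it lies between two positive constants on the
compact disc $\{|s|\leq r\}$. \qed

\subsection{Proof of Corollary~\ref{cor:product}}
By Theorem~\ref{thm:limit}, the formula holds with
$c=\pi^{N-1}\mu_1\cdots\mu_{N-1}$. Since $\mu_0=0$, the product
$\mu_1\cdots\mu_{N-1}$ is the sum of the principal minors of order $N-1$ of $\LL$.
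We have $\LL=\operatorname{diag}(A_i)^{-1}Q$, where $Q=(-C_i\cdot C_j)$ is the
combinatorial Laplacian of $\Gamma$. By Kirchhoff's matrix-tree theorem, every
principal minor of order $N-1$ of $Q$ equals $\tau(\Gamma)$. So the minor of $\LL$
that omits the index $i$ equals $\tau(\Gamma)A_i/(A_1\cdots A_N)$. Summing over
$i$ gives the value of $c$. \qed

\section{Examples}\label{sec:examples}

\begin{example}
Let $N=2$. Then
\[
\lambda_1(s)=\left(\frac1{A_1}+\frac1{A_2}\right)
\frac{\pi\,(C_1\cdot C_2)+o(1)}{\log(|s|^{-1})}.
\]
Thus a tangency of intersection multiplicity $m$ contributes as much as $m$
nodes, while a singular point lying on only one component contributes nothing.
When the only singularity is a node, an asymptotic formula of this type was
conjectured in \cite[Remark 5.10]{JW}, as recalled in \cite{DY}.
\end{example}

\begin{example}
Let $d\geq2$, and consider the curves
$X_s=\{x^d+y^d+sz^d=0\}\subset\mathbf P^2$ of \cite[Example 8.1]{DY}. Their total
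space is smooth. Normalize the Fubini-Study metric so that a line has area $\pi$.
The fiber $X_0$ consists of $d$ lines through one point, so $\Gamma$ is the
complete graph on $d$ vertices and $\mu_1=\cdots=\mu_{d-1}=d/\pi$. Hence
\[
\lambda_k(s)=\frac{d+o(1)}{\log(|s|^{-1})}\qquad(1\leq k\leq d-1).
\]
\end{example}

\section{Problems}\label{sec:problems}

\begin{problem}
The compactness argument gives no rate in Theorem~\ref{thm:limit}. Does
$\lambda_k(s)$ have an asymptotic expansion in powers of $1/\log(|s|^{-1})$?
\end{problem}

\begin{problem}
Extend Theorem~\ref{thm:limit} to the degenerations considered in \cite{Cao2}.
For a reduced fiber of dimension $m$, one expects $A_i$ and $C_i\cdot C_j$ to be
replaced by $\int_{C_i}\omega^m/m!$ and $C_i\cdot C_j\cdot[\omega]^{m-1}/(m-1)!$.
Step 2 of Lemma~\ref{lem:eigen} uses the finiteness of $\Sigma$ and would have to
be changed.
\end{problem}

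\end{document}
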